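\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{problem}{Problem}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\h}{\mathcal{H}}

\title{An elementary count of the maximal triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Erd\H{o}s, Balogh and Pet\v{r}\'{i}\v{c}kov\'{a} proved that there are at most $2^{n^2/8+o(n^2)}$ maximal triangle-free graphs on $n$ vertices. We give a short proof that relies on no outside result. An average over neighborhoods replaces both the triangle removal lemma and the supersaturation theorem, and a greedy deletion process replaces the hypergraph container theorem.
\end{abstract}

Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} showed that there are $2^{n^2/4+o(n^2)}$ triangle-free graphs on $[n]=\{1,\dots,n\}$, and that almost all of them are bipartite. Very few bipartite graphs are \emph{maximal} triangle-free, meaning that the addition of any new edge creates a triangle. This leads to a question of Erd\H{o}s, recorded by Simonovits~\cite{Simonovits}.

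\begin{problem}
How large is $f(n)$, the number of maximal triangle-free graphs on $[n]$?
\end{problem}

The lower bound is folklore (see~\cite{BP,BLPS}). For $n$ divisible by $4$, put a perfect matching on half of the vertices, and join each vertex of the other half to exactly one end of each matching edge. This yields $2^{n^2/8}$ triangle-free graphs. None of them can take a further edge between the halves, so they extend to distinct maximal triangle-free graphs.

Balogh and Pet\v{r}\'{i}\v{c}kov\'{a}~\cite{BP} proved that $f(n)\le 2^{n^2/8+o(n^2)}$. Their proof combines the hypergraph container theorem~\cite{BMS,ST}, the triangle removal lemma~\cite{RS}, supersaturation~\cite{ES} and a bound of Hujter and Tuza~\cite{HT}. The container theorem now has short proofs~\cite{BDTT,NP}, but the removal lemma remains at the center of the argument. We reprove their theorem from first principles, in the following form.

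\begin{theorem}\label{thm_main}
There are at most $2^{n^2/8+O(n^{7/4}\log n)}$ maximal triangle-free graphs on $[n]$.
\end{theorem}

The main point is that a graph with few triangles does not have to be made triangle-free, or to be close to bipartite, before we count its maximal triangle-free subgraphs. Take any partition of its vertices into two parts. An edge inside a part costs at most one bit, and a crossing edge costs at most half a bit. When one part is the neighborhood of a random vertex, the expected total is at most $n^2/8+o(n^2)$.

The half bit comes from the auxiliary graph of~\cite{BP}, which was applied to the edges of a cut by Balogh, Liu, Pet\v{r}\'{i}\v{c}kov\'{a} and Sharifzadeh~\cite[Section~3]{BLPS}. Claims~\ref{cl_free} and~\ref{cl_mis} below are due to these authors. In~\cite{BLPS}, the removal lemma and the stability theorem ensure that the parts span few edges; here we simply pay for those edges. Cutting along a neighborhood is a standard device for finding large bipartite subgraphs~\cite{EFPS}, and Claim~\ref{cl_cut} is a version of~\cite[Lemma~2.3]{Sudakov}.

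We need two tools, and we prove both. The first is a weak container theorem. Stronger bounds follow from~\cite{BMS,ST}, and it is noted in~\cite{BLPS} that a qualitative form follows from the regularity lemma. Our proof is a one-sided variant of the greedy cut decomposition of Frieze and Kannan~\cite{FK}, followed by the usual edge-by-edge proof of the counting lemma (as in~\cite{LS}).

\begin{theorem}\label{thm_cont}
For every $n$ and every real $q\ge 2$, there is a family of at most $(2n)^{4n^2/q}$ graphs on $[n]$, each with at most $q^3n^2/2$ triangles, such that every triangle-free graph on $[n]$ is a subgraph of one of them.
\end{theorem}

The second is the bound of Hujter and Tuza~\cite{HT}. We obtain it by adding one case to Wood's proof~\cite{Wood} of the Moon--Moser theorem; Palmer and Patk\'{o}s~\cite{PP} use similar refinements.

\begin{theorem}\label{thm_mis}
A triangle-free graph on $m$ vertices has at most $2^{m/2}$ maximal independent sets.
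\end{theorem}

Section~\ref{s_main} derives Theorem~\ref{thm_main} from these two statements, and Section~\ref{s_tools} proves them.

\section[Proof of the main theorem]{Proof of Theorem~\ref{thm_main}}\label{s_main}

Let $G$ be any graph on $[n]$, let $t$ be its number of triangles, and let $\h(G)$ be the set of maximal triangle-free graphs on $[n]$ that are contained in $G$. We will show that
\begin{equation}\label{eq_key}
|\h(G)|\le 2^{n^2/8+3t/n}.
\end{equation}
This suffices. Indeed, for $n\ge16$, summing~\eqref{eq_key} over the family given by Theorem~\ref{thm_cont} with $q=n^{1/4}$ gives
$$
f(n)\le (2n)^{4n^{7/4}}\cdot 2^{n^2/8+3n^{7/4}/2}=2^{n^2/8+O(n^{7/4}\log n)}.
$$

For a partition $[n]=X\cup Y$, in which a part may be empty, call an edge \emph{crossing} if it joins $X$ to $Y$, and \emph{inner} otherwise. Write $e(X)$, $e(Y)$ and $e(X,Y)$ for the numbers of edges of $G$ inside $X$, inside $Y$ and between them, and $d(x)$ for the degree of $x$ in $G$.

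\begin{claim}\label{cl_cut}
Some partition satisfies $e(X)+e(Y)+\frac12e(X,Y)\le n^2/8+3t/n$.
\end{claim}

\begin{proof}
The left side equals $e(Y)+\frac12\sum_{x\in X}d(x)$. Let $Y$ be the neighborhood in $G$ of a uniformly random vertex. Then $e(Y)$ is the number of triangles at that vertex, so its mean is $3t/n$. Each vertex $x$ lies in $X$ with probability $(n-d(x))/n$. Hence the left side has mean
$$
\frac{3t}{n}+\frac1{2n}\sum_{x\in[n]}d(x)\bigl(n-d(x)\bigr)\le\frac{3t}{n}+\frac{n^2}{8}.\qedhere
$$
\end{proof}

Fix such a partition. To specify $H\in\h(G)$, we first choose its set $S$ of inner edges. This set is triangle-free, and there are at most $2^{e(X)+e(Y)}$ choices for it. Given $S$, let $T$ be the graph whose vertices are the crossing edges of $G$, two of them being adjacent if they form a triangle with an edge of $S$.

\begin{claim}\label{cl_free}
There is no triangle in $T$.
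\end{claim}

\begin{proof}
A triangle of $T$ consists of three crossing edges, any two of which meet. The crossing edges form a bipartite graph, so these three form a star $va,vb,vc$. Then $ab,bc,ca\in S$, a contradiction.
\end{proof}

\begin{claim}\label{cl_mis}
If $H\in\h(G)$ has inner edge set $S$, then its set $I$ of crossing edges is a maximal independent set of $T$.
\end{claim}

\begin{proof}
As $H$ is triangle-free, $I$ is independent. Let $e\in V(T)-I$. By the maximality of $H$, the edge $e$ forms a triangle with two edges of $H$. Every triangle has an even number of crossing edges, so one of these two is in $I$ and the other is in $S$. Thus $e$ has a neighbor in $I$.
\end{proof}

By Claims~\ref{cl_free} and~\ref{cl_mis} and Theorem~\ref{thm_mis}, each $S$ leaves at most $2^{e(X,Y)/2}$ choices for $I$. Therefore $|\h(G)|\le 2^{e(X)+e(Y)+e(X,Y)/2}$, and~\eqref{eq_key} follows from Claim~\ref{cl_cut}.\qed

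\section[Proofs of the two tools]{Proofs of Theorems~\ref{thm_cont} and~\ref{thm_mis}}\label{s_tools}

\begin{proof}[Proof of Theorem~\ref{thm_cont}]
For a graph $G$ on $[n]$ and sets $A,B\subseteq[n]$, possibly overlapping, let $e_G(A,B)$ be the number of ordered pairs $(a,b)\in A\times B$ with $ab\in E(G)$.

Given a triangle-free graph $H$ on $[n]$, start with $G=K_n$. As long as some $A,B\subseteq[n]$ violate the inequality
\begin{equation}\label{eq_dense}
e_G(A,B)\le q\bigl(e_H(A,B)+n\bigr),
\end{equation}
pick such a pair, and delete from $G$ all edges that join $A$ to $B$ and are not in $H$. We always have $H\subseteq G$. We show that few graphs can arise as the final $G$, and that each of them has few triangles.

Initially $e_G([n],[n])<n^2$, and a step lowers this quantity by at least
$$
e_G(A,B)-e_H(A,B)>\frac q2\bigl(e_H(A,B)+n\bigr).
$$
So the process stops, and the pairs $(A_1,B_1),\dots,(A_k,B_k)$ that it picks satisfy
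$$
kn+\sum_{i=1}^k e_H(A_i,B_i)\le s,\qquad\mbox{where } s:=2n^2/q.
$$
Let $F$ be the set of edges of $H$ that join $A_i$ to $B_i$ for some $i$. The final graph is obtained from $K_n$ by deleting all edges between $A_i$ and $B_i$ for every $i$, and then restoring $F$. Since $k\le s/n$ and $|F|\le s$, it is determined by a list of $\lfloor s/n\rfloor$ pairs of sets and a list of $\lfloor s\rfloor$ pairs of vertices, padded with $(\emptyset,\emptyset)$ and $(1,1)$ respectively. Hence, as $H$ varies, there are at most $4^s n^{2s}=(2n)^{4n^2/q}$ final graphs.

Now let $G$ be the final graph, so that~\eqref{eq_dense} holds for all $A$ and $B$. For graphs $P,Q,R$ on $[n]$, let $\tau(P,Q,R)$ count the ordered triples $(x,y,z)$ with $xy\in E(P)$, $yz\in E(Q)$ and $zx\in E(R)$. This number is symmetric in $P,Q,R$, and it equals $\sum_z e_P(N_R(z),N_Q(z))$, where $N_R(z)$ and $N_Q(z)$ are the neighborhoods of $z$ in $R$ and $Q$. Applying~\eqref{eq_dense} to each of the $n$ terms gives
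$$
\tau(G,Q,R)\le q\bigl(\tau(H,Q,R)+n^2\bigr).
$$
Starting from $\tau(H,H,H)=0$ and using this three times, we get
\begin{align*}
\tau(G,H,H)&\le qn^2,\\
\tau(G,G,H)&\le (q^2+q)n^2,\\
\tau(G,G,G)&\le (q^3+q^2+q)n^2\le 3q^3n^2.
\end{align*}
As $\tau(G,G,G)$ counts every triangle of $G$ six times, $G$ has at most $q^3n^2/2$ triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_mis}]
We use induction on $m$, the case $m=0$ being trivial. Let $T$ be a triangle-free graph on $m\ge1$ vertices, and let $v$ be a vertex of minimum degree $d$. Write $N[u]$ for the set consisting of $u$ and its neighbors. If a maximal independent set $I$ contains $u$, then $I-\{u\}$ is a maximal independent set of $T-N[u]$. So each vertex lies in at most $2^{(m-d-1)/2}$ maximal independent sets. Every maximal independent set meets $N[v]$, so there are at most $(d+1)2^{(m-d-1)/2}$ of them. This is at most $2^{m/2}$ unless $d=2$.

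If $d=2$, let $a$ and $b$ be the neighbors of $v$; they are not adjacent. A maximal independent set $I$ that avoids $v$ and $a$ must contain $b$. Then $I-\{b\}$ is a maximal independent set of $T-N[b]-\{a\}$, which has at most $m-4$ vertices. The total is therefore at most
$$
2\cdot2^{(m-3)/2}+2^{(m-4)/2}=\Bigl(\frac1{\sqrt2}+\frac14\Bigr)2^{m/2}<2^{m/2}.\qedhere
$$
\end{proof}

\section{Concluding remarks}

The error term in Theorem~\ref{thm_main} is not the best known. It is proved in~\cite{BLPS}, by a much longer argument, that almost every maximal triangle-free graph splits into an induced perfect matching and an independent set. This implies $f(n)\le2^{n^2/8+O(n\log n)}$.

The proof of Theorem~\ref{thm_cont} applies equally to $K_{r+1}$-free graphs. The deletion process is unchanged, and once $r-1$ vertices of a clique are fixed, the last two range over a product $A\times B$. The final graphs therefore contain $O(q^{\binom{r+1}{2}}n^r)$ copies of $K_{r+1}$. Claims~\ref{cl_cut}--\ref{cl_mis}, however, are specific to triangles. For $r\ge3$ our argument does not give the count $2^{(1-1/r+o(1))n^2/4}$ of maximal $K_{r+1}$-free graphs that is suggested in~\cite{BLPS}.

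\end{document}
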